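# Fingerprinting Codes and the Cost of Tracing

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct binary fingerprinting codes for $n$ users, secure against coalitions of size $c$ with error $\beta$, that have the optimal length $O(c^2\log(n/\beta))$ and are traced in time $c^2\,\mathrm{polylog}(n/\beta)$. This time is nearly linear in the length. Earlier codes of this length needed tracing time polynomial in $n$.

Fast tracing also costs nothing in the leading constant:

- *Large coalitions.* For every $\eta>0$ and all large $c$, nearly linear tracing time is possible at length $(2+\eta)c^2\ln n+O(c^2\log(c/\beta))$.
- *Fixed coalitions.* For every fixed $c$, each rate below the fingerprinting capacity is achieved with exponentially small error and with tracing time polynomial in the length.

The results are unconditional. They adapt the reduction that Bun, Nelson, and Stemmer used to find locally private heavy hitters.

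## 1 Introduction

In the *fingerprinting problem* of Boneh and Shaw [4], a distributor hides a different codeword in each user's copy of a document. A coalition of users compares its copies and forges a new one. The distributor must name a member of the coalition from the forgery.

Fingerprinting codes are a basic tool in traitor tracing [3], and they give lower bounds in differential privacy [6] and adaptive data analysis [20]. The number of potential users can be exponentially large, for example when the identity to be traced is an arbitrary string [17]. A tracer then cannot examine the users one at a time.

**Definition 1.1.** *A fingerprinting code of length $\ell$ for $n$ users consists of three algorithms. $\mathrm{Gen}$ draws a secret key. Using the key, $\mathrm{Mark}(i)$ outputs a codeword $x_i\in\{0,1\}^\ell$, and $\mathrm{Trace}(y)$ outputs a user or $\bot$.*

*A strategy for a coalition $S\subseteq[n]$ is any randomized map from $(x_i)_{i\in S}$ to a word $y$ with $y_j\in\{x_{ij}:i\in S\}$ for all $j$. The code is $(c,\beta)$-secure if $\Pr[\mathrm{Trace}(y)\in S]\ge1-\beta$ for every nonempty $S$ of size at most $c$ and every strategy.*

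In 2003, Tardos [21] constructed codes of length $O(c^2\log(n/\beta))$ and proved a matching lower bound for small error probabilities. His tracer computes a score for every user. Laarhoven [12] reduced this cost by nearest-neighbor search, but it remains a power of $n$.

Concatenated codes can be traced in time polynomial in their length [2, 19], at the price of a worse dependence on $c$. To our knowledge, it has remained open whether the optimal length is compatible with tracing time $\mathrm{poly}(c,\log(n/\beta))$.

We show that it is, and that nearly linear time suffices (Theorem 3.6). Table 1 gives a comparison.

| Construction | Length | Tracing time |
|---|---|---|
| Tardos [21] | $O(c^2\log(n/\beta))$ | $O(n\ell)$ |
| Oosterwijk, Škorić, Doumen [18] | asymptotically $2c^2\ln n$ | $O(n\ell)$ |
| **Theorem 3.6** (large $c$) | $(2+\eta)c^2\ln n+O(c^2\log(c/\beta))$ | $\ell\cdot\mathrm{polylog}(n/\beta)$ |
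| Barg, Blakley, Kabatiansky [2] | $2^{O(c)}\log n$ | $\mathrm{poly}(\ell)$ |
| Amiri and Tardos [1], Moulin [16] | any rate below capacity | search over coalitions |
| **Theorem 4.1** | any rate below capacity | $\mathrm{poly}(\ell)$ |

Table 1: Binary fingerprinting codes. In the last three rows $c$ is fixed.

### 1.1 Leading Constants and Capacity

**Large coalitions.** Huang and Moulin [10] showed, under a regularity assumption, that the best rate is asymptotic to $1/(2c^2\ln2)$ as $c$ grows. This corresponds to length $2c^2\ln n$. Theorem 3.6 approaches that constant whenever $\log(c/\beta)=o(\log n)$.

**Fixed coalitions.** The *capacity* is the supremum of the rates $(\log n)/\ell$ that are achievable with vanishing error. The tracers of [1, 16] reach it by examining sets of users. Theorem 4.1 reaches it in time $\mathrm{polylog}(n)$.

We use the known lower bounds only to interpret our results, and we do not reprove them. The exponents of our polylogarithmic factors are large constants, which we have not optimized.

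## 2 Preliminaries from Fingerprinting

**Notation.** We write $\log$ for $\log_2$ and set $\Lambda=\lceil\log(n/\beta)\rceil$. The notation $\tilde O$ hides factors $\Lambda^{O(1)}$. Algorithms have random access to the key.

Following Tardos, we give every position a secret random bias. A *type* is a triple $(p,\omega_0,\omega_1)$ consisting of a bias $p\in(0,1)$ and two real weights. For a user's bit $x$ and a forged bit $y$, define
$$s(x,y)=\omega_y(x-p),\qquad v(y)=\omega_y^2\,p(1-p).$$
For a fixed type, a fixed $y$, and $x\sim\mathrm{Bernoulli}(p)$, the score $s(x,y)$ has mean $0$ and variance $v(y)$.

The *column experiment* for a distribution $\mathcal D$ draws a type from $\mathcal D$ and then draws $X\in\{0,1\}^c$ with independent $\mathrm{Bernoulli}(p)$ entries. A bit is *permitted* for $x\in\{0,1\}^c$ if it occurs in $x$.

**Lemma 2.1.** *For every $\delta\in(0,1)$ there is an integer $V\ge1$ such that, for all sufficiently large $c$, some distribution $\mathcal D$ on types has the following properties.*

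1. *It can be sampled in time $\mathrm{polylog}(c)$, and its types consist of dyadic rationals with $O(\log c)$ bits.*
2. *Every type has $v(y)\le V$ and $|\omega_y|\le Vc^{3/4}$ for both values of $y$.*
3. *If $f(x)$ is permitted for every $x\in\{0,1\}^c$, then in the column experiment*
$$\mathbb E\Big[\sum_{i=1}^c s(X_i,f(X))-\tfrac12v(f(X))\Big]\ge\frac{1-\delta}{2}.$$

The score in this lemma is a modification of the score of [18]. We prove the lemma in Appendix A.

## 3 A Code of Optimal Length with Nearly Linear Tracing Time

### 3.1 Existing Techniques

This subsection is informal and is not used in the proofs.

#### 3.1.1 Concatenation with Sub-Optimal Length

Encode each identity as $M$ symbols, and protect each symbol by a Tardos code for a small universe. The inner tracer finds one colluder's symbol in every block. However, different blocks may expose different colluders, so any one colluder may be exposed in only a $1/c$ fraction of them. The outer code then needs rate $O(1/c)$, and the length becomes at least of order $c^3\log n$.

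#### 3.1.2 The Heavy-Hitters Reduction of [5]

Bun, Nelson, and Stemmer [5] turn an estimator for individual frequencies into a fast search for frequent items. They split the reports at random into $M$ groups and hash the items into buckets. Each group estimates the frequencies of one very short symbol of the items' encodings. A frequent item is frequent in almost every group, and a *unique-list-recoverable code* [14], which builds on [8], joins its symbols together. A small fraction of the groups may fail, so a low failure probability requires no repetition.

We let the positions of the codeword play the role of reports, and the Tardos scores play the role of frequencies. The random partition is kept secret. If the colluders have distinct symbols, a column looks the same to them whichever block it belongs to. A colluder with a large total score therefore has a large score in almost every block, which removes the extra factor of $c$. Secret shuffling is a classical way to weaken an adversarial channel [15, 9], and it also appears in [4].

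Two further steps are needed.

**Rate.** The code of [14] has a small constant rate. We use it only for a short random *tag*, and carry the identity in a high-rate Reed–Solomon code. The tag also authenticates the decoded identity, as in private codes [13].

**Time.** The coalition can notice collisions, so we need about $c^2$ buckets. Scoring all of them on all positions would take time about $c^4$. We instead use geometrically sampled levels, in the spirit of [11]. If the score is shared among $u$ colluders, about $u^2$ positions expose any one of them, and it suffices to search a $1/u$ fraction of the users. That fraction needs only $(c/u)^2$ buckets. The cost is then about $c^2$ for every $u$.

### 3.2 Additional Preliminaries

#### 3.2.1 Unique-List-Recoverable Codes

**Theorem 3.1** ([14]; see [5, Theorem 3.6])**.** *There are constants $C\in\mathbb N$ and $\alpha\in(0,1)$ with the following property. For every $M$ and every power of two $H\ge2$, there are $Z\le H^C$, a map $\mathrm{Enc}:[H]^M\to[Z]^M$, and an algorithm $\mathrm{Dec}$.*

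*Given functions $z_1,\dots,z_M:[H]\to[Z]$, the algorithm returns at most $CH$ elements of $[H]^M$. They include every $\tau$ such that $z_m(\tau_m)=\mathrm{Enc}(\tau)_m$ for at least $(1-\alpha)M$ indices $m$.*

*Both $\mathrm{Enc}$ and $\mathrm{Dec}$ run in time $\mathrm{poly}(M,H)$, after preprocessing in expected time $\mathrm{poly}(M,H)$.*

This is the cited theorem with domain $[H]^M$, hash functions $h_m(\tau)=\tau_m$, and lists $\{(t,z_m(t)):t\in[H]\}$.

#### 3.2.2 Concentration

**Theorem 3.2** (Bernstein's inequality)**.** *Let $\xi_j$ be independent, with $|\xi_j|\le L$ and $\sum_j\mathbb E\xi_j^2\le W$. In each direction, $\sum_j\xi_j$ deviates from its mean by at least $t$ with probability at most $\exp\big(-t^2/(2W+4Lt/3)\big)$.*

### 3.3 The Outer Layer

Both of our codes use the following scheme. They differ in its parameters and in how the tracer guesses symbols.

---

**Algorithm** `OuterLayer`

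**Parameters:**

- A constant $\gamma\le\min\{\alpha/3,1/12\}$ with $1/\gamma\in\mathbb N$, a multiple $M$ of $1/\gamma$, and $d=\gamma M$.
- A power of two $H\ge M$, an integer $r\ge1$, and $Q=H^r$, with $Q^{M-6d}\ge n$.
- An integer $N$, and the length $\ell=MN$.
- A distribution $\pi$ on a set $\mathcal B$ of buckets, and a distribution $\mathcal D$ on types.

**Tools used:** The code of Theorem 3.1, and a Reed–Solomon encoding $\mathrm{RS}:[n]\to\mathbb F_Q^M$ of dimension $M-6d$, which corrects $3d$ errors. The symbol alphabet is $\Sigma=[H]\times[Z]\times\mathbb F_Q$.

**Gen:**

1. Draw a $(c+1)$-wise independent tag function $\tau:[n]\to[H]^M$ with uniform values. Independently, draw a $c$-wise independent function $b:[n]\to\mathcal B$ whose values have law $\pi$.
2. For each $j\in[\ell]$, independently draw a uniform block $m_j\in[M]$ and a type from $\mathcal D$, with bias $p_j$. Draw a table $A_j:\mathcal B\times\Sigma\to\{0,1\}$ with independent $\mathrm{Bernoulli}(p_j)$ entries.

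**Mark$(i)$:** Let $\sigma_m(i)=\big(\tau(i)_m,\mathrm{Enc}(\tau(i))_m,\mathrm{RS}(i)_m\big)$. Output the bits $x_{ij}=A_j\big(b(i),\sigma_{m_j}(i)\big)$.

**Assemble:** The input is a *guess* $(t,z_m(t),a_m(t))\in\Sigma$ for every $m\in[M]$ and $t\in[H]$. For each $\hat\tau\in\mathrm{Dec}(z_1,\dots,z_M)$, decode the word $(a_m(\hat\tau_m))_{m\in[M]}$. If it is within distance $3d$ of some $\mathrm{RS}(i)$, record the *candidate* $(i,\hat\tau)$.

**Accuse:** Output the user of any candidate $(i,\hat\tau)$ with $\tau(i)=\hat\tau$. If there is none, output $\bot$.

---

We implement $\tau$ and $b$ by random polynomials of degree at most $c$ over a sufficiently large binary field. All probabilities of $\pi$ will be dyadic.

The guarantees of the two codes immediately give the following fact.

> **(★)** If the guess for $(m,\tau(i)_m)$ equals $\sigma_m(i)$ in all but at most $3d$ blocks $m$, then $(i,\tau(i))$ is a candidate, and `Accuse` does not output $\bot$.

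**Lemma 3.3.** *Suppose the tracer calls `Assemble` at most $q$ times, on guesses computed without access to $\tau$. For any coalition of at most $c$ users, it accuses a user outside the coalition with probability at most $qCH^{1-M}$.*

*Proof.* Condition on the colluders' tags and on all randomness other than $\tau$. This fixes $y$ and the at most $qCH$ candidates. The tag of each user outside the coalition is still uniform in $[H]^M$. Apply a union bound. $\square$

It remains to bound the probability of $\bot$. A strategy for a coalition is also a strategy for any larger coalition. For this purpose we may therefore assume that there are exactly $c$ colluders, whom we number $1,\dots,c$.

Call $(i,m)$ a *repeat* if some colluder $i'<i$ has $b(i')=b(i)$ and $\tau(i')_m=\tau(i)_m$. A block is *clean* if it has no repeat.

**Lemma 3.4.** *Let $\kappa=\max\{1,c\|\pi\|_2\}$. If $H\ge(8M^3\kappa^2)^2$, then there are fewer than $d$ repeats with probability at least $1-H^{-d/2}$.*

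*Proof.* Let $T$ be the number of pairs of colluders that share a bucket. Any $d$ repeats are witnessed by $d$ triples $(i',i,m)$ with distinct pairs $(i,m)$. Given the buckets, there are at most $(MT)^d$ choices of these triples. Revealing the tags in order shows that each choice is a witness with probability $H^{-d}$.

Expand $T^d$ as a sum over $d$-tuples of pairs, and view each tuple as a graph. A connected component with $u\ge2$ vertices lies in one bucket with probability $\sum_b\pi_b^u\le\|\pi\|_2^u$. At most $c^w(2d)^{2d}$ tuples span exactly $w$ colluders. Hence
$$\mathbb E T^d\le\sum_{w=2}^{2d}(2d)^{2d}(c\|\pi\|_2)^w\le(8d^2\kappa^2)^d.$$
The probability of at least $d$ repeats is thus at most $(8M^3\kappa^2/H)^d\le H^{-d/2}$. $\square$

Let $M'$ be the number of clean blocks, and let $J$ be the set of positions in clean blocks. Write $X_j=(x_{1j},\dots,x_{cj})$. The *view* consists of the colluders' tags and buckets, the set $J$, all columns $X_j$, and the forgery $y$.

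**Lemma 3.5.** *Given the view, the triples $(m_j,\text{type of }j,A_j)$ for $j\in J$ are independent, and each has the following law.*

1. *The block $m_j$ is uniform among the clean blocks and independent of the type.*
2. *The type has its conditional law given $X=X_j$ in the column experiment.*
3. *Given the block and the type, the entries of $A_j$ that no colluder reads are independent $\mathrm{Bernoulli}(p_j)$ bits.*

*Proof.* Fix the tags and buckets. The triples for $j\in[\ell]$ are then independent. In a clean block the colluders read $c$ distinct table entries. So, given that $m_j$ is any particular clean block, the type and $X_j$ follow the column experiment, and the unread entries are as in item 3.

The view reveals a separate function of each triple, namely $X_j$ and whether $j\in J$. It also reveals $y$, which depends only on the columns and on independent coins. This conditioning preserves independence across positions and gives the stated law. $\square$

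### 3.4 The Full Construction

Fix $\eta\in(0,1]$. Choose constants in the following order:

- a rational $0<\delta\le\eta/100$, and $V$ as in Lemma 2.1;
- $\gamma\le\min\{\delta,\alpha/3\}$ with $1/\gamma\in\mathbb N$;
- a power of two $D$ with $D^2\ge64V/\delta^2$;
- an integer $r\ge\max\{128V/\delta^2,(C+3)/\delta\}$.

We assume that $c$, and hence $\Lambda$, is sufficiently large in terms of these constants. We write $s_j(x)$ and $v_j$ for $s(x,y_j)$ and $v(y_j)$ under the type of position $j$.

---

**Algorithm** `FastTrace`

**Parameters:** Use `OuterLayer` with $\mathcal D$ from Lemma 2.1. Let $H$ be the power of two in $[\Lambda^{30},2\Lambda^{30})$. Let $M$ be the least multiple of $1/\gamma$ with $Q^{M-6d}\ge n$ and $H^{d/2}\ge10c^2/\beta$. Set
$$N=\Big\lceil\frac{2c^2(r+C+2)\ln H}{1-7\delta}\Big\rceil .$$

**Buckets:** Let $K\ge0$ be the largest integer with $D^K\le\max\{1,c/\Lambda^4\}$. Level $k\in\{0,\dots,K\}$ has $D^{2k}$ buckets. To sample from $\pi$, choose a level with $\Pr[\text{level}\le k]=D^{k-K}$, and then choose a uniform bucket of that level. Put
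$$\rho_k=\min\{1,D^{2-2k}\},\qquad\Delta_k=\frac{D^k}{2c},\qquad L_k=\frac{3V}{\delta\Delta_k}.$$

**Trace$(y)$:**

1. For each level $k$, form $I_k\subseteq[\ell]$ by keeping each position independently with probability $\rho_k$. If $|I_k|>2\rho_k\ell$, output $\bot$.
2. For each level $k$, bucket $b$ of that level, block $m$, and symbol $\sigma$, compute
$$\mathrm{Score}(b,m,\sigma)=\sum_{j\in I_k:\ m_j=m}\big[s_j(A_j(b,\sigma))\big]_k .$$
Here $[u]_0=u$. For $k\ge1$, $[u]_k$ is $u$ clipped to $[-L_k,L_k]$.
3. For each bucket $b$, call `Assemble`. The guess for $(m,t)$ is a symbol with first coordinate $t$ that maximizes $\mathrm{Score}(b,m,\cdot)$.
4. Run `Accuse`.

---

**Theorem 3.6.** *For every $\eta\in(0,1]$ there is $c_0$ such that, for all $c_0\le c\le n$ and $0<\beta\le1/2$, the code above is $(c,\beta)$-secure and has length*
$$\ell\le(2+\eta)c^2\ln n+O\big(c^2\log(c/\beta)\big).$$
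*The algorithms $\mathrm{Mark}$ and $\mathrm{Trace}$ run in time $\tilde O(c^2)$. The key has $\tilde O(c^4)$ bits and is generated in expected time $\tilde O(c^4)$. The hidden constants and exponents depend only on $\eta$.*

*Consequently, for all $2\le c\le n$, length $O(c^2\log(n/\beta))$ is achievable with the same time bounds.*

*Proof.* The last sentence follows by taking $\eta=1$ and increasing $c$ and $n$ to $c_0$ if necessary.

**Length and time.** By the choice of $M$ and $N$,
$$M\le\frac{\ln n}{(1-6\gamma)r\ln H}+\frac{2\ln(10c^2/\beta)}{\gamma\ln H}+\frac1\gamma,\qquad N\le\frac{2(1+\delta)c^2r\ln H}{1-7\delta}.$$
In particular $M=O(\Lambda/\log\Lambda)$, so $M\le\Lambda\le H$.

The first term of $M$ contributes at most $(2+\eta/2)c^2\ln n$ to $\ell$. The second contributes $O(c^2\log(c/\beta))$. The third contributes $O(c^2\log\Lambda)$, which is at most $(\eta/2)c^2\ln(n/\beta)$ for large $\Lambda$. This proves the length bound.

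We have $|\Sigma|\le H^{r+C+1}=\Lambda^{O(1)}$, $|\mathcal B|\le2c^2$, and $K\le\log c\le\Lambda$. The tables have $\ell|\mathcal B||\Sigma|=\tilde O(c^4)$ entries. Marking takes two polynomial evaluations, two encodings, and $\ell$ lookups. Step 2 makes at most
$$\sum_{k=0}^K D^{2k}\cdot|\Sigma|\cdot2\rho_k\ell\le2(K+1)D^2|\Sigma|\ell=\tilde O(c^2)$$
lookups. Each call to `Assemble` takes time $\Lambda^{O(1)}$. Step 4 evaluates $\tau$ on $\tilde O(c^2)$ candidates, which takes time $\tilde O(c^2)$ by fast multipoint evaluation.

**Security.** We will use the bounds
$$N\ge2c^2r\ln H,\qquad H^{-M}\le H^{-d/2}\le\frac{\beta}{10c^2}.\tag{1}$$
By Lemma 3.3, an innocent user is accused with probability at most $2c^2CH^{1-M}\le c^2H^{-d/2}\le\beta/10$. Since $\rho_k\ge c^{-2}$, the Chernoff bound shows that step 1 aborts with probability at most $(K+1)e^{-\ell/(3c^2)}\le\beta/10$.

We now ignore the abort. We define five events which together imply the hypothesis of (★).

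> **Event $E_1$ (over the tags and buckets):** There are fewer than $d$ repeats.

We have $\|\pi\|_2^2\le(K+1)D^{-2K}$ and $cD^{-K}\le D\Lambda^4$. Thus $8M^3\kappa^2\le\Lambda^{13}$ for large $\Lambda$. Lemma 3.4 shows that $E_1$ fails with probability at most $\beta/10$. On $E_1$ we have $M'\ge(1-\gamma)M\ge M/2$.

For each colluder define
$$\nu_i=\frac1\ell\sum_{j\in J}\mathbb E\Big[s_j(x_{ij})-\frac{v_j}{2c}\ \Big|\ \text{view}\Big].$$
By Lemma 3.5, both $\nu_i$ and the next event are determined by $J$, the columns, and $y$.

> **Event $E_2$ (over the columns and the forgery):** We have $\sum_i\nu_i\ge(1-3\delta)/2$. Moreover, every colluder $i$ satisfies $\sum_{j\in J}\mathbb E[s_j(x_{ij})^2\mid\text{view}]\le3V\ell$.

Fix tags and buckets satisfying $E_1$. In the column experiment, put
$$F(x,y)=\mathbb E\Big[\sum_is(x_i,y)-\tfrac12v(y)\ \Big|\ X=x\Big].$$
Let $f(x)$ minimize $F(x,y)$ over the permitted bits $y$. Whatever the strategy,
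$$\ell\sum_i\nu_i=\sum_{j\in J}F(X_j,y_j)\ge\sum_{j=1}^\ell\mathbf 1[j\in J]\,F(X_j,f(X_j)).$$

The terms on the right are independent. By Lemma 2.1, each has mean at least $(1-\gamma)(1-\delta)/2\ge(1-2\delta)/2$ and magnitude at most $2Vc^2$. By Jensen's inequality, each has second moment at most
$$\mathbb EF(X,0)^2+\mathbb EF(X,1)^2\le2(cV+V^2).$$
Theorem 3.2 with $t=\delta\ell/2$ shows that the first condition fails with probability at most $\exp(-\delta^2\ell/(8Vc^2))\le H^{-M}$.

For the second condition, bound the $j$th term by
$$\mathbf 1[j\in J]\cdot\mathbb E\big[s(X_i,0)^2+s(X_i,1)^2\mid X=X_j\big],$$
where the expectation is over the column experiment. These variables are independent, lie in $[0,2V^2c^{3/2}]\subseteq[0,c^2]$, and have mean at most $2V$. By Theorem 3.2, their sum exceeds $3V\ell$ with probability at most $\exp(-V\ell/(6c^2))\le H^{-M}$. Hence $\Pr[E_1\cap\overline{E_2}]\le(c+1)H^{-M}\le\beta/10$.

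> **Event $E_3$ (over the levels):** Some colluder $i$ has $\nu_i\ge(1-4\delta)\Delta_k$, where $k$ is the level of $b(i)$.

Let $S_k=\{i:\nu_i\ge(1-4\delta)\Delta_k\}$. Event $E_3$ holds as soon as some member of some $S_k$ has level at most $k$. In particular, it holds if $S_K\ne\emptyset$.

Suppose that $E_2$ holds and $S_K=\emptyset$. Then
$$\frac{1-3\delta}2\le\sum_i\nu_i<\frac{1-4\delta}2+\sum_{k<K}|S_k|\frac{D^{k+1}}{2c}.$$
So $K\ge1$, and some $k<K$ has $|S_k|\ge\delta c/(KD^{k+1})$. For a *fixed* set of this size, the probability that no member has level at most $k$ is at most
$$\exp\Big(-\frac{\delta c}{KD^{K+1}}\Big)\le\exp(-\delta\Lambda^3/D).\tag{2}$$

The set $S_k$ may depend on the levels, because collisions affect the columns. We control this dependence by a description-length argument, as in [7].

Let the *pattern* record which blocks are clean and, in each block, which colluders read the same table entry. A colluder who reads the same entry as an earlier one is a repeat. So on $E_1$ there are at most $2^M(c^2M+1)^d\le e^{4\Lambda^2}$ patterns.

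Given the tags and buckets, the law of $(J,(X_j)_j,y)$ depends only on the pattern $P$. Call this law $\mu_P$. For each value $w$ of $(J,(X_j)_j,y)$ that satisfies $E_2$ and $S_K=\emptyset$, choose $k(w)$ as above, and let $S(w)$ be the corresponding set. Summing over these $w$ and over the patterns possible on $E_1$, we get
$$\Pr[E_1\cap E_2\cap\overline{E_3}]\le\sum_P\sum_w\mu_P(w)\Pr\big[\text{all members of }S(w)\text{ have level}>k(w)\big].$$
By (2), this is at most $\exp(4\Lambda^2-\delta\Lambda^3/D)\le\beta/10$.

Now fix a view satisfying $E_1,E_2,E_3$, and fix $i$ and $k$ as in $E_3$. Put $N_k=\rho_kN$ and
$$g_j(x)=\begin{cases}s_j(x)-v_j/(2c)&\text{if }k=0,\\ [s_j(x)]_k&\text{if }k\ge1.\end{cases}$$
The *adjusted score* of $\sigma$ in block $m$ is $\sum_{j\in I_k:\,m_j=m}g_j(A_j(b(i),\sigma))$. It differs from $\mathrm{Score}(b(i),m,\sigma)$ by an amount that does not depend on $\sigma$. Set $\Theta=(1-6\delta)N_k\Delta_k$.

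> **Event $E_4$ (given the view):** The adjusted score of $\sigma_m(i)$ is below $\Theta$ in fewer than $d$ clean blocks $m$.

Fix a set $G$ of $d$ clean blocks. The sum of these adjusted scores over $G$ is $\sum_{j\in J}\xi_j$, where
$$\xi_j=\mathbf 1[j\in I_k,\ m_j\in G]\,g_j(x_{ij}).$$
By Lemma 3.5 the $\xi_j$ are independent. Each indicator is independent of the type and has mean $d\rho_k/M'$, which lies in $[dN_k/\ell,\,2dN_k/\ell]$.

Clipping changes a number $u$ by at most $u^2/L_k$. So for every $k$, events $E_2$ and $E_3$ give
$$\frac1\ell\sum_{j\in J}\mathbb E g_j(x_{ij})\ge\nu_i-\frac{3V}{L_k}\ge(1-5\delta)\Delta_k .$$
Also $g_j^2\le2s_j^2+V$ and $|g_j|\le L_k$. Therefore
$$\sum_j\mathbb E\xi_j\ge(1-5\delta)dN_k\Delta_k,\qquad\sum_j\mathbb E\xi_j^2\le14VdN_k .$$

Apply Theorem 3.2 with $t=\delta dN_k\Delta_k$, for which $L_kt=3VdN_k$. The sum is below $d\Theta$ with probability at most
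$$\exp\Big(-\frac{\delta^2dN_kD^{2k}}{128Vc^2}\Big).\tag{3}$$
Since $N_kD^{2k}\ge N$, this is at most $H^{-2d}$ by (1) and the choice of $r$. There are at most $H^d$ sets $G$, so $E_4$ fails with probability at most $H^{-d}$.

A *rival* in block $m$ is a symbol other than $\sigma_m(i)$ whose first coordinate is $\tau(i)_m$.

> **Event $E_5$ (given the view):** Fewer than $d$ clean blocks have a rival with adjusted score at least $\Theta$.

Fix $G$ as before, together with one rival in each of its blocks. No colluder reads the entries of these rivals in bucket $b(i)$, because the blocks are clean. The sum of their adjusted scores is again a sum of independent terms $\xi_j$, now with $x_{ij}$ replaced by a fresh bit $x\sim\mathrm{Bernoulli}(p_j)$. We claim that
$$\Pr\Big[\sum_j\xi_j\ge d\Theta\Big]\le\exp\Big(-\frac{(1-7\delta)dN}{2c^2}\Big).\tag{4}$$

*Case $k=0$.* We have $|s_j(x)/c|\le Vc^{-1/4}\le1$, and $e^u\le1+u+u^2/2+|u|^3$ for $|u|\le1$. Thus, for every type,
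$$\mathbb E_x e^{g_j(x)/c}\le e^{-v_j/(2c^2)}\Big(1+\frac{v_j}{2c^2}+V^2c^{-9/4}\Big)\le1+\frac{\delta}{4c^2}.$$
Including the indicator gives $\mathbb Ee^{\xi_j/c}\le1+\delta dN/(2c^2\ell)$. Hence $\mathbb E\exp(\sum_j\xi_j/c)\le\exp(\delta dN/(2c^2))$. Since $d\Theta/c=(1-6\delta)dN/(2c^2)$, Markov's inequality gives (4).

*Case $k\ge1$.* For every type, $\mathbb E_xg_j(x)\le V/L_k=\delta\Delta_k/3$ and $\mathbb E_xg_j(x)^2\le V$. The sum therefore has mean at most $t=\delta dN_k\Delta_k$, while $d\Theta\ge2t$. Theorem 3.2 again gives the bound (3). Here $N_kD^{2k}=D^2N$, so the choice of $D$ makes (3) at most $\exp(-dN/(2c^2))$. This proves (4).

By the choice of $N$, the right side of (4) is at most $H^{-(r+C+2)d}$. There are at most $(MZQ)^d\le H^{(r+C+1)d}$ choices of blocks and rivals. So $E_5$ fails with probability at most $H^{-d}$.

Suppose all five events hold. Outside at most $3d$ blocks, $\sigma_m(i)$ scores strictly more than every rival, and so it is the guess for $(m,\tau(i)_m)$ in bucket $b(i)$. By (★), the tracer does not output $\bot$. The seven failure probabilities above are each at most $\beta/10$, which completes the proof. $\square$

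**Remark.** Tardos's code protects innocent users even from coalitions larger than $c$. Our short key does not promise this. If $\tau$ is instead stored as a fully random table of $\tilde O(n)$ bits, the proof of Lemma 3.3 applies to coalitions of every size, and the tracing time is unchanged.

## 4 Reaching Capacity in Polynomial Time

In this section $c$ is fixed and a type is just a bias $P$. An *attack channel* $\theta(y\mid x)$ maps each $x\in\{0,1\}^c$ to a random permitted bit. Apply it to $X$ in the column experiment to obtain $Y$, and define
$$\mathrm{Cap}(c)=\sup_{\mathcal D}\ \min_\theta\ \frac1c\,I(X;Y\mid P).$$
This is the fingerprinting capacity, in bits [1, 16, 10]. Our proof uses only the formula.

**Theorem 4.1.** *Fix $c\ge2$ and $0<R<\mathrm{Cap}(c)$. For all large $n$ there is a $(c,2^{-\Omega(\ell)})$-secure code for $n$ users, of length $\ell\le(\log n)/R$. The algorithms $\mathrm{Mark}$ and $\mathrm{Trace}$ run in time $\mathrm{poly}(\ell)$, and $\mathrm{Gen}$ runs in expected time $\mathrm{poly}(\ell)$.*

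We replace the scores of single symbols by tests on tuples of symbols. The secret partition ensures that the same subset of the colluders passes the same test in almost every block.

Fix rationals $R_1,R_2,R_3$ with $R<R_1<R_2<R_3<\mathrm{Cap}(c)$. Choose $\mathcal D$ with $I(X;Y\mid P)>cR_3$ for every attack channel. The information at a given bias is uniformly continuous in the bias and the channel. We may therefore take $\mathcal D$ to have finite support in $(0,1)$, with dyadic biases and probabilities.

A *test* consists of a nonempty set $U\subseteq[c]$ and a channel $\psi(y\mid x)$ with strictly positive rational entries. For $U'\subseteq[c]$, let
$$\psi_{U'}(y\mid x_{U'},p)=\mathbb E\big[\psi(y\mid X)\ \big|\ X_{U'}=x_{U'},\,P=p\big].$$
For nonempty $B\subseteq U$, let
$$\iota_B(p,x_U,y)=\log\frac{\psi_U(y\mid x_U,p)}{\psi_{U\setminus B}(y\mid x_{U\setminus B},p)}.$$
If $p$, $y$, and $x_{U\setminus B}$ are fixed, and the bits $x_B$ are independent $\mathrm{Bernoulli}(p)$, then
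$$\mathbb E\,2^{\iota_B}=1.\tag{5}$$

Say that the test *covers* a real vector $\Gamma=(\Gamma(x,y))_{x,y}$ if, for every nonempty $B\subseteq U$,
$$\sum_{x,y}\Gamma(x,y)\,\mathbb E\big[\iota_B(P,x_U,y)\mid X=x\big]>|B|R_2 .$$
Let $\mathcal K$ be the set of joint laws of $(X,Y)$ that arise from attack channels.

**Lemma 4.2.** *There are $\varepsilon>0$ and a finite family $\mathcal T$ of tests such that every vector within $\ell_1$-distance $\varepsilon$ of $\mathcal K$ is covered by a test in $\mathcal T$.*

*Proof.* Take $\Gamma\in\mathcal K$, with channel $\theta$. As in Moulin's decoder [16], choose $U$ to maximize $I(X_U;Y\mid P)-|U|R_3$. This quantity is zero at $\emptyset$ and positive at $[c]$, so $U\neq\emptyset$. By maximality, every $B\subseteq U$ satisfies
$$I(X_U;Y\mid P)-I(X_{U\setminus B};Y\mid P)\ge|B|R_3 .$$
As $\psi\to\theta$, the sum in the definition of covering tends to the left side. Hence some test covers $\Gamma$.

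Each test covers an open set, and $\mathcal K$ is compact. So finitely many tests cover $\mathcal K$, and they also cover a neighborhood of it. $\square$

---

**Algorithm** `JointTrace`

**Parameters:** Use `OuterLayer` with a single bucket, which we omit from the notation. Choose $\gamma\le\varepsilon/2$ sufficiently small, and then $r$ sufficiently large, with
$$\frac{R_1(1-6\gamma)\,r}{r+C+4}>R.\tag{6}$$
Let $H$ be the least power of two that is at least $(\log n)^{30}$. Let $M$ be the least multiple of $1/\gamma$ with $Q^{M-6d}\ge n$. Set $N=\lceil(r+C+4)(\log H)/R_1\rceil$.

**Trace$(y)$:**

1. For each test $(U,\psi)\in\mathcal T$:

    (a) In each block $m$, enumerate the tuples $(\sigma_u)_{u\in U}$ of distinct symbols. A tuple *passes* if, for every nonempty $B\subseteq U$,
    $$\sum_{j:\,m_j=m}\iota_B\big(p_j,(A_j(\sigma_u))_{u\in U},y_j\big)\ge|B|R_1N .$$

    (b) For each $(m,t)$, guess a symbol with first coordinate $t$ that occurs in a passing tuple of block $m$. If there is none, guess any symbol with first coordinate $t$.

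    (c) Call `Assemble`.

2. Run `Accuse`.

---

*Proof of Theorem 4.1.* As $n\to\infty$, the rate tends to the left side of (6). Also $\ell=\Theta(M\log H)=\Theta(\log n)$ and $|\Sigma|^c=\mathrm{poly}(\ell)$. The comparisons in step 1(a) can be made exactly with products of rationals. This gives the bounds on length and time.

Lemma 3.3 bounds the probability of a false accusation by $2^{-\Omega(\ell)}$. Lemma 3.4, with $\kappa=c$, shows that there are fewer than $d$ repeats except with probability $2^{-\Omega(\ell)}$. Fix tags for which this holds, and define
$$\hat\Gamma(x,y)=\frac1\ell\,\big|\{j\in J:X_j=x,\ y_j=y\}\big| .$$

The expected $x$-marginal of $\hat\Gamma$ is $M'/M$ times the law of $X$. By Hoeffding's inequality, this marginal is within $\ell_1$-distance $2\gamma$ of the law of $X$, except with probability $2^{-\Omega(\ell)}$.

The empirical conditional law of $y_j$ given $X_j$ is an attack channel, once we assign any permitted value to the columns that do not occur. Thus $\hat\Gamma$ is within $2\gamma\le\varepsilon$ of $\mathcal K$. Fix such a view and a test $(U,\psi)\in\mathcal T$ that covers $\hat\Gamma$.

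> **Event $E_6$ (given the view):** The tuple $(\sigma_m(u))_{u\in U}$ fails in fewer than $d$ clean blocks $m$.

This tuple consists of distinct symbols in every clean block. Fix $d$ clean blocks and a nonempty set $B_m\subseteq U$ for each. Add up the corresponding sums from step 1(a).

By Lemma 3.5, the total is a sum of independent terms. By the covering condition, its mean is at least $R_2N\sum_m|B_m|$. The terms are bounded by a constant $L$ that depends only on $\mathcal T$ and $\mathcal D$, and their second moments sum to at most $2L^2dN$.

If all $d$ inequalities fail, the total is at least $(R_2-R_1)dN$ below its mean. By Theorem 3.2, this has probability $e^{-\Omega(dN)}$, with a constant independent of $r$. For large $r$ this is at most $H^{-3d}$. There are at most $(2^cM)^d\le H^{2d}$ choices of blocks and sets, so $E_6$ fails with probability at most $H^{-d}$.

> **Event $E_7$ (given the view):** Fewer than $d$ clean blocks have a passing tuple containing a symbol that no colluder uses in that block.

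Fix $d$ clean blocks and, in each, a tuple containing an unused symbol. Let $B_m\neq\emptyset$ be the set of coordinates of that tuple which hold unused symbols. Add up the sums for $\iota_{B_m}$ over these blocks, and call the total $T$.

Lemma 3.5 and (5) give $\mathbb E2^T=1$. So all the tuples pass with probability at most $\prod_m2^{-|B_m|R_1N}$. At most $c^c|\Sigma|^{|B|}$ tuples in a block have a given set $B$, and $2^{R_1N}\ge|\Sigma|H^3$. A union bound shows that $E_7$ fails with probability at most
$$\big(M(2c)^cH^{-3}\big)^d\le H^{-d}.$$

Suppose $E_6$ and $E_7$ hold, and take any $u\in U$. Outside at most $3d$ blocks, the block is clean, the passing tuples contain only colluders' symbols, and one of them contains $\sigma_m(u)$. In a clean block the colluders' symbols have distinct first coordinates. So the guess for $(m,\tau(u)_m)$ is $\sigma_m(u)$, and (★) applies. The total failure probability is $2^{-\Omega(\ell)}$. $\square$

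## A Proof of Lemma 2.1

We use the derivative form of Tardos's argument, as in [20]. Let $a=1-\delta/4$. Draw $\vartheta$ uniformly from $[c^{-3/4},\pi/2-c^{-3/4}]$, and put
$$p=\sin^2\vartheta,\qquad t=\frac\pi4+a\Big(\vartheta-\frac\pi4\Big),\qquad\varphi_1=a\cot t,\qquad\varphi_0=-a\tan t .$$
The weights are $\omega_y=\varphi_y/\sqrt{p(1-p)}$. The choice $a=1$ would give the score of [18].

Both $|\varphi_y|$ are at most $\Phi=\cot(\pi\delta/16)>1$. Thus $v(y)=\varphi_y^2\le\Phi^2$, and $|\omega_y|\le2\Phi c^{3/4}$ for large $c$. Differentiating in $\vartheta$ gives
$$\varphi_y'=-a^2-\varphi_y^2\qquad(y=0,1).\tag{7}$$

Fix $f$, and let $G(\vartheta)=\Pr[f(X)=1\mid\vartheta]$. Since $dp/d\vartheta=2\sqrt{p(1-p)}$,
$$G'(\vartheta)=2\,\mathbb E\Big[f(X)\sum_i\frac{X_i-p}{\sqrt{p(1-p)}}\ \Big|\ \vartheta\Big].$$
The sum over $i$ has mean zero. So, given $\vartheta$, the expectation in item 3 equals
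$$\tfrac12(\varphi_1-\varphi_0)G'-\tfrac12\big(G\varphi_1^2+(1-G)\varphi_0^2\big)=\tfrac12\big(\Psi'+a^2\big),$$
where $\Psi=G\varphi_1+(1-G)\varphi_0$ and the equality uses (7).

At the left endpoint, $f(0^c)=0$ gives $G\le cp\le c^{-1/2}$. Since $\varphi_0\le0$, we have $\Psi\le\Phi c^{-1/2}$ there. Symmetrically, $\Psi\ge-\Phi c^{-1/2}$ at the right endpoint. The interval has length at least $1$ for large $c$, so the average over $\vartheta$ is at least
$$\frac{a^2}2-\Phi c^{-1/2}\ge\frac{1-\delta/2}{2}-\Phi c^{-1/2}.$$

It remains to discretize. The type is a $c^{O(1)}$-Lipschitz function of $\vartheta$. The expectation given the type is $c^{O(1)}$-Lipschitz in $(p,\omega_0,\omega_1)$ on the region $|\omega_y|\le c$, uniformly in $f$. This holds because changing $p$ to $p'$ changes the law of $X$ by at most $c|p-p'|$ in total variation.

Replace $\vartheta$ by a uniform point of a sufficiently fine grid with $2^{O(\log c)}$ points, and round the type to $O(\log c)$ bits. This changes the expectation, the weights, and the values $v(y)$ by $o(1)$. All three items then hold for large $c$, with $V=\lceil4\Phi^2\rceil$. $\square$
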